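\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{A $C^*$-algebra for open string field theory\\ without cutoff, and its $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Witten's star product has been given a $C^*$-norm on an inductive limit of cutoff Moyal algebras and on the commutative algebra of wedge states. We construct a $C^*$-norm on the algebra of all wedge states with local insertions on a flat brane. This algebra contains the whole time independent Fock space, with spatial momenta and ghosts. Its completion is contractible, so it has trivial $K$-theory and no nonzero projectors. In the matter sector we adjoin the sliver, show that our norm is the smallest possible one, and classify all projectors: the $K_0$ group is $\Z$, generated by the sliver. Finally we show that Schnabl's series for the tachyon vacuum converges in norm exactly when its phantom term has coefficient one.
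\end{abstract}

\tableofcontents

\section{Introduction}

Open string field theory \cite{Witten} is written in terms of an associative product on a space $\A$ of string fields. A useful algebra of string fields has to contain the Fock states of the first quantized string. It should also contain nonperturbative objects, such as the sliver of vacuum string field theory (VSFT) and the tachyon vacuum. Finding such an algebra, with a topology, is an old problem \cite{Kroyter,ErlerLectures,Choi}. One motivation is $K$-theory \cite{DLMZ,Parodi1}: bosonic $D$-branes carry no conserved charge, and one would like to see this in the algebra itself.

Parodi \cite{Parodi1} used the Moyal form of the product \cite{Bars} with finitely many oscillators, and took an inductive limit to obtain a pre $C^*$-algebra $\mathfrak S$. He left open its completion, its projectors and its $K$-theory. In \cite{Parodi2} he identified the completion at finite cutoff with the compact operators, and left the theory without cutoff for later work. A second approach, conjectured by Rastelli and developed by Erler \cite{ErlerExotic,ErlerLectures}, writes the wedge states as $\Omega^t=e^{-tK}$ and uses the supremum norm on functions of $K\ge0$. It needs no cutoff, but the resulting algebra is commutative and omits the excited Fock states.

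We work with the algebra $\W$ of wedge states of positive width with arbitrary local boundary insertions, in two cases:
\begin{itemize}
\item[(M)] the matter sector of Euclidean free bosons, with momenta;
\item[(G)] the critical bosonic string, with ghosts, for time independent fields.
\end{itemize}
In case (M) we also use the span $\J$ of the fields $A\,\Xi\,A'$, where $\Xi$ is the sliver and $A,A'\in\W$. In case (M) the involution is that of \cite{Parodi1}. In case (G) it differs from reality conjugation by an isometric automorphism.

\begin{theorem}
\begin{enumerate}
\item $\W$ has a faithful $^*$-representation by bounded operators on a half string Hilbert space $\Hs$. In case (M) so does $\W\oplus\J$, and the operator norm is the smallest $C^*$-norm on $\W\oplus\J$.
\item The closure $\fW$ of $\W$ is contractible. Hence $K_0(\fW)=K_1(\fW)=0$, and no matrix algebra over $\fW$ has a nonzero idempotent. The wedge states generate a copy of $C_0([0,\infty))$ in $\fW$.
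\item In case (M) the closure $\fU$ of $\W\oplus\J$ is a split extension of $\fW$ by the compact operators, with $K_0(\fU)=\Z[\Xi]$ and $K_1(\fU)=0$. Every projector in $\fU$ is unitarily equivalent to a finite sum of orthogonal excited slivers.
\item In case (G) the algebra obtained by allowing antighost line integrals $B$ embeds in $M_2(\fW)$. There Schnabl's series converges in norm if and only if the coefficient of the phantom term is one.
\end{enumerate}
\end{theorem}

For a countable set of momenta, the completion of $\mathfrak S$ is isomorphic to the ideal of compact operators in $\fU$. We will see that $\W\oplus\J$ cannot be embedded in it.

Several ideas come from earlier work. The picture of string fields as half string operators, with the sliver of rank one, was developed at a formal level in \cite{RSZ,GT}. To prove boundedness we use the iterated Schwarz inequality of Euclidean field theory \cite{GJ}. The closest boundedness result we know is that of Henriques and Tener \cite{HT}, who assign bounded operators to partially thin annuli with point insertions in chiral conformal nets. Our contraction is the shift $K\to K+E$, which is a familiar regulator \cite{HK}. We show that it does not increase the norm by adding a distant particle, as one does for essential spectra; see \cite{Georgescu} for a $C^*$-algebraic treatment of massive fields. For functions of $K$ alone, the relation between phantom terms and convergence is discussed in \cite{ErlerExotic,ErlerLectures}.

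Section 2 collects the mathematical tools and section 3 recalls the star product in the sliver frame. In section 4 we define the $^*$-algebras and show that they consist of string fields. Sections 5 and 6 construct the Hilbert space and the norm. Section 7 treats $K$-theory and projectors, and section 8 the tachyon vacuum. Section 9 states the limits of the construction.

\section{Mathematical preliminaries}

\subsection{$C^*$-algebras and $K$-theory}

A \emph{$C^*$-norm} on a $^*$-algebra is a submultiplicative norm with $\|a^*a\|=\|a\|^2$. A \emph{projector} is a self-adjoint idempotent.

\begin{definition}
A $C^*$-algebra is \emph{contractible} if it has $^*$-endomorphisms $\theta_E$, $E\in[0,\infty]$, with $\theta_0=\mathrm{id}$ and $\theta_\infty=0$, such that $E\mapsto\theta_E(a)$ is norm continuous for every $a$.
\end{definition}

We use the following standard facts; for $K$-theory see \cite{Blackadar}. The sum of a $C^*$-subalgebra and a closed ideal is closed. The functors $K_0,K_1$ are homotopy invariant and send split extensions to direct sums. For the compact operators $\Kc$ one has $K_1(\Kc)=0$, and the rank gives $K_0(\Kc)\cong\Z$.

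The symmetric Fock space $\Gamma(\mathfrak h)$ over a Hilbert space $\mathfrak h$ contains exponential vectors $e(r)$, $r\in\mathfrak h$. They depend holomorphically on $r$ and satisfy $\langle e(r),e(r')\rangle=\exp\langle r,r'\rangle$.

\subsection{Independence of exponentials}

\begin{lemma}\label{exp}
Consider finitely many functions $P_ie^{E_i}$ on $\C^N$, where $P_i,E_i$ are polynomials and $E_i(0)=0$. Suppose that in each group with the same exponent, the top degree parts of the $P_i$ are nonzero multiples of distinct monomials in a set of linearly independent linear forms. Then the functions are linearly independent.
\end{lemma}

\begin{proof}
The $P_i$ in one group are independent. A nontrivial relation therefore gives $\sum_{j=1}^rR_je^{F_j}=0$, with nonzero polynomials $R_j$ and distinct $F_j$ vanishing at $0$. These properties survive restriction to a generic line through $0$. On that line, divide by $e^{F_r}$ and differentiate $1+\deg R_r$ times. This removes the last term. It removes no other, since $R'+RF'\ne0$ when $R\neq0$ and $F$ is not constant. By induction we reach $r=1$, which is impossible.
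\end{proof}

\section{Witten's product in the sliver frame}

This section fixes notation for standard material \cite{RZ,SchnablWedge,Schnabl,Okawa,ErlerLectures}.

\subsection{Fock space and correlators}

Take $d\ge1$ free bosons on the boundary, with $\phi^a(x)\phi^b(y)\sim\delta^{ab}\log|x-y|$, and an additive subgroup $\Lambda\subset\R^d$. The Fock space $\F$ is spanned by the normal ordered products of $e^{p\cdot\phi}$, $p\in\Lambda$, with finitely many currents $\partial^m\phi^a$, $m\ge1$. Disk correlators vanish unless the total charge equals a fixed $q_0\in\Lambda$.

\begin{itemize}
\item[(M)] Here $\phi$ is a real multiple of $iX$ and $q_0=0$. The group $\Lambda$ may be zero, the momentum lattice of a torus, or $\R^d$ with plane waves normalized per unit volume.
\item[(G)] Here $d=27$. There are 25 spatial bosons as above. One boson is a real multiple of $X^0$ and carries no momentum. The last one bosonizes the ghosts, $c=e^{\phi^d}$ and $b=e^{-\phi^d}$, and has charges in $\Z$. We have $q_0=(0,\dots,0,3)$.
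\end{itemize}

A \emph{monomial} is a finite formal product
\[
\mu=\prod_je^{p_j\cdot\phi(x_j)}\prod_\alpha\partial^{m_\alpha}\phi^{a_\alpha}(y_\alpha),
\]
with real positions, distinct $x_j$, nonzero $p_j\in\Lambda$ and $m_\alpha\ge1$. Factors at the same point form one element of $\F$. We call $\rho=\sum p_j\delta_{x_j}$ the \emph{charge distribution} and $q(\mu)=\sum p_j$ the \emph{total charge}. With one variable $\epsilon_\alpha$ for each current, the \emph{source} of $\mu$ is the $\C^d$-valued distribution
\[
s(f)=\sum_jp_jf(x_j)+\sum_\alpha\epsilon_\alpha\,\mathbf e_{a_\alpha}f^{(m_\alpha)}(y_\alpha),
\]
where $\mathbf e_a$ is the standard basis. Put
\[
L_\beta(x)=\log\Big|\frac\beta\pi\sin\frac{\pi x}\beta\Big|,\qquad L_\infty(x)=\log|x|,
\]
and
\begin{equation}\label{corr}
\langle\mu\rangle_\beta=\Big[\prod_\alpha\epsilon_\alpha\Big]\exp\Big(\tfrac12\,s_x\cdot s_y\,L_\beta(x-y)\Big).
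\end{equation}
The square bracket extracts a Taylor coefficient. For two factors at the same point, $L_\beta$ is replaced by $L_\beta-L_\infty$, which is smooth near $0$ and vanishes there.

For $q(\mu)=q_0$, formula \eqref{corr} is the boundary correlator on a half infinite cylinder of circumference $\beta$. It follows from the half plane correlator by the map $(\beta/\pi)\tan(\pi x/\beta)$, the factors $\cos(\pi x_j/\beta)$ cancelling because $e^{p\cdot\phi}$ has weight $p\cdot(p-q_0)/2$. We orient $x$ so that fermions written in order of increasing $x$ give no extra signs. The matter partition function of every disk is normalized to one. This is the usual convention in case (M), and is consistent with $c=0$ in case (G).

\subsection{Wedge states with insertions}

A \emph{string field} is a linear functional on $\F$, that is, a formal sum of Fock states. We write $\A$ for the space of all of them.

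For $t>0$ let $\W_t$ be the vector space with basis $[t;\mu]$, where $\mu$ runs over the monomials located in $(0,t)$. Let $\W_0=\C1$ and
\[
\W=\bigoplus_{t>0}\W_t,\qquad\W^+=\W_0\oplus\W.
\]
The string field of $[t;\mu]$ is defined on test operators $O\in\F$ of definite charge by
\begin{equation}\label{sigma}
\sigma([t;\mu])(O)=\delta_{q(O)+q(\mu),\,q_0}\,\big\langle O(-\tfrac12)\,\mu\big\rangle_{t+1}.
\end{equation}
We have absorbed in $O$ the conformal transformation to the sliver frame, which is a linear bijection of $\F$. The Fock states are exactly the fields $[1;O(\frac12)]$. The wedge states are $\Omega^t=[t;1]$, and $\Omega=\Omega^1$ is the $SL(2,\R)$ vacuum.

Witten's product places the strips side by side:
\begin{equation}\label{prod}
[t;\mu]\,[t';\mu']=[t+t';\,\mu\cdot\tau_t\mu'],
\end{equation}
where $\tau_t$ translates all positions by $t$. It is associative, and $\W$ contains the algebra generated by the Fock space.

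\section{$\W$ and the sliver as a $^*$-algebra}

\subsection{The involution}

Define an antilinear map $^*$ on $\W_t$ by
\[
e^{p\cdot\phi(x)}\mapsto e^{-p\cdot\phi(t-x)},\qquad
\partial^m\phi^a(x)\mapsto(-1)^{m+1}\partial^m\phi^a(t-x).
\]
Then $A^{**}=A$, and $(AA')^*=A'^*A^*$ by \eqref{prod}. In case (M) this is orientation reversal combined with complex conjugation, as in \cite{Parodi1}.

In both cases we define a linear functional on $\W^+$ by
\[
\omega([t;\mu])=\delta_{q(\mu),0}\,\langle\mu\rangle_\infty.
\]
It imposes total charge zero even when $q_0\ne0$.

Let $\D$ be the vector space with basis the monomials located in $(0,\infty)$, and let $\xi\in\D$ be the empty monomial. The algebra $\W^+$ acts on $\D$ by $[t;\mu]u=\mu\cdot\tau_tu$. For $u\in\D$ write $\tilde u=[t;u]$, with any sufficiently large $t$. The form
\begin{equation}\label{form}
\langle u,v\rangle=\omega(\tilde u^*\tilde v)
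\end{equation}
does not depend on the chosen widths, and $\langle u,Av\rangle=\langle A^*u,v\rangle$.

\medskip\noindent
\textbf{Remark.} In case (G), reality conjugation is $^*$ composed with $\phi^a\to-\phi^a$ in the time and ghost directions. This automorphism preserves \eqref{form}, so reality conjugation will be an isometry. A change of involution cannot be avoided in a $C^*$-algebra containing $B$, because $B$ is real and $B^2=0$.

\subsection{The sliver}

In this subsection we are in case (M). Let $\J=\D\otimes\overline\D$, with elements written $\kb uv$, and define
\[
\sigma(\kb uv)(O)=\lim_{s\to\infty}\sigma(\tilde u\,\Omega^s\tilde v^*)(O).
\]
By periodicity, an insertion of $v$ at $y$ appears in \eqref{sigma} reflected to the point $-1-y$. Moreover $L_\beta-L_\infty\to0$ locally uniformly with all derivatives. So the limit exists, and it is the correlator with $\beta=\infty$ and insertions in $(-\infty,-1)\cup(0,\infty)$:
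\begin{equation}\label{sliver}
\sigma(\kb uv)(O)=\big\langle v,[1;O(\tfrac12)]u\big\rangle.
\end{equation}
The sliver is $\Xi=\kb\xi\xi$, and $\kb uv=\tilde u\,\Xi\,\tilde v^*$. Products involving slivers are defined, as usual, by multiplying at finite width and then taking the limit.

\begin{lemma}\label{rules}
For $A\in\W^+$ these products are
\[
A\kb uv=\kb{Au}v,\qquad\kb uvA=\kb u{A^*v},\qquad
\kb uv\,\kb{u'}{v'}=\langle v,u'\rangle\kb u{v'}.
\]
\end{lemma}

\begin{proof}
The first two rules follow from the definition. For the third, take monomials and consider $\sigma(\tilde u\Omega^s\tilde v^*\tilde u'\Omega^{s'}\tilde v'^*)(O)$ as $s,s'\to\infty$. The insertions form two clusters of fixed shape, $(v',O,u)$ and $(v,u')$, whose distance $R\le\beta/2$ on the circle tends to infinity. Both sides vanish unless the clusters have opposite charges $\mp q$.

At such distances $L_\beta^{(m)}=O(R^{-m})$ for $m\ge1$, by the partial fraction expansion of the cotangent. The cross terms in the exponent of \eqref{corr} therefore sum to $-|q|^2L_\beta(R)+O(1/R)$, and $L_\beta(R)\ge\log(2R/\pi)$. For $q\neq0$ the correlator tends to zero. For $q=0$ it tends to the product of the two half plane correlators.
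\end{proof}

With $\kb uv^*=\kb vu$, these rules make $\W^+\oplus\J$ a $^*$-algebra in which $\J$ is an ideal.

\subsection{Embedding in $\A$}

So far our algebras consist of symbols. A norm on symbols is a norm on string fields only if $\sigma$ has no kernel.

\begin{proposition}\label{inj}
The map $\sigma$ is injective on $\W^+$, and in case (M) on $\W^+\oplus\J$.
\end{proposition}

\begin{proof}
Each basis element is a monomial together with a circumference $\beta\in[1,\infty]$. Test operators of charge $p=q_0-q$ select the monomials of total charge $q$, so it suffices to treat finitely many of these. At $x_0=-\frac12$ use the test source
\[
s_0(f)=pf(x_0)+\sum_{n=1}^Nw_nf^{(n)}(x_0),\qquad w_n\in\C^d.
\]
Each basis element gives an entire function of $w$, whose Taylor coefficients are values of its string field. By \eqref{corr} this function has the form
\[
P(w)\exp\Big(G_\beta(w)+\sum_{n,j}w_n\cdot p_j\,L_\beta^{(n)}(x_0-x_j)\Big).
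\]
Here $G_\beta$ is the self-contraction of $s_0$, and $P$ is a polynomial. The top degree part of $P$ is a nonzero multiple of $\prod_\alpha\lambda_\alpha$, where
\[
\lambda_\alpha(w)=\sum_nw_n^{a_\alpha}L_\beta^{(n+m_\alpha)}(x_0-y_\alpha).
\]

The polynomial $G_\beta$ vanishes at $0$ and contains the term $\pi^2w_1\cdot w_1/6\beta^2$, so the exponent determines $\beta$. For fixed $\beta$, the coefficients of the linear forms above are the derivatives at $x_0$ of the meromorphic functions
\[
\sum_jp_jL_\beta'(x-x_j),\qquad\mathbf e_aL_\beta^{(m+1)}(x-y).
\]
Distinct insertion points are distinct modulo $\beta$. The poles and residues of the first function therefore determine $\rho$. Functions of the second kind with distinct $(a,m,y)$ have independent principal parts. For $N$ large, finitely many derivatives detect these properties, and Lemma \ref{exp} applies.
\end{proof}

\section{The half string Hilbert space}

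\begin{proposition}\label{pos}
The form \eqref{form} is positive definite on $\D$.
\end{proposition}

\begin{proof}
Monomials of different total charge are orthogonal, so fix the charge $q$. For a source $s$ in $(0,\infty)$ put
\[
\hat s(k)=s_x(e^{-kx}),\qquad r_s(k)=\hat s(k)-qe^{-k/2}.
\]
Since $\hat s(0)=q$, the function $r_s$ belongs to $\mathfrak h=L^2(\R_+,dk/k)\otimes\C^d$.

Let $I(s)$ be the exponent in \eqref{corr} for $s$ alone, with $\beta=\infty$. The exponent that generates \eqref{form} is $\overline{I(s)}+I(s')-\bar s_x\cdot s'_y\log(x+y)$. Using $\log a=\int_0^\infty(e^{-k}-e^{-ak})\,dk/k$, we find
\begin{align*}
-\bar s_x\cdot s'_y\log(x+y)&=\int_0^\infty\big(\overline{\hat s}\cdot\hat s'-|q|^2e^{-k}\big)\frac{dk}k\\
&=\langle r_s,r_{s'}\rangle_{\mathfrak h}+\int_0^\infty e^{-k/2}\,q\cdot(\bar r_s+r_{s'})\frac{dk}k.
\end{align*}
Hence $\langle\mu,\mu'\rangle=\langle U\mu,U\mu'\rangle_{\Gamma(\mathfrak h)}$, where
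\[
U\mu=\Big[\prod_\alpha\epsilon_\alpha\Big]\exp\Big(I(s)+\int_0^\infty e^{-k/2}\,q\cdot r_s\frac{dk}k\Big)\,e(r_s).
\]

It remains to show that $U$ is injective. The function $h\mapsto\langle e(\bar h),U\mu\rangle$ is a polynomial times $\exp\langle\bar h,r_\rho\rangle$. The top degree part of the polynomial is a nonzero multiple of
\[
\prod_\alpha\langle\bar h,\,k^{m_\alpha}e^{-ky_\alpha}\mathbf e_{a_\alpha}\rangle.
\]
Distinct $\rho$ give distinct $r_\rho$, and the functions $k^me^{-ky}\mathbf e_a$ are linearly independent. Given finitely many monomials, restrict $h$ to the span of the functions that occur and apply Lemma \ref{exp}.
\end{proof}

Let $\Hs$ be the completion of $\D$. It embeds in $\bigoplus_{q\in\Lambda}\Gamma(\mathfrak h)$, so it is separable if $\Lambda$ is countable. From now on $\Kc$ denotes the compact operators on $\Hs$.

\section{The operator norm}

\subsection{Boundedness}

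The idea is that $(A^*A)^n$ is a row of $n$ neutral blocks, and the Coulomb energy of such a row grows at most linearly in $n$.

\begin{proposition}\label{bdd}
Every $A\in\W^+$ acts boundedly on $\D$, and $\|\Omega^t\|\le1$. The action is faithful.
\end{proposition}

\begin{proof}
For boundedness we may take $A=[t;\mu]$ with $t>0$. Put $M=A^*A$, which is neutral. For monomials $u,v\in\D$, the correlator $\langle v,M^nu\rangle$ has two end clusters and $n$ equally spaced copies of $M$. We bound its exponent $H_n(\epsilon)$ in \eqref{corr} on the polydisk $|\epsilon_\alpha|\le1$.

Let $s$ be the source of one cluster, with total charge $q$, and let $x_*$ be a point of the interval it occupies. The mean value theorem gives
\[
|s(f)-qf(x_*)|\le C\max_{1\le m\le m_0}\sup|f^{(m)}|,
\]
with the supremum over that interval and with $C,m_0$ depending only on the cluster. Apply this to $\log|x-y|$ in each variable. The interaction of two clusters at a large distance $R$ is $O(\log R)$ in general, $O(1/R)$ if one is neutral, and $O(1/R^2)$ if both are. Neighbouring clusters have a fixed positive separation. Therefore:
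\begin{itemize}
\item each block has self-interaction at most $C_A$, and two blocks $l$ steps apart contribute at most $C_A/l^2$, with $C_A$ depending only on $A$;
\item an end cluster and the $l$-th block from it contribute at most $C'/l$;
\item the terms involving only the end clusters contribute at most $C'\log(n+2)$.
\end{itemize}
Summing, $|H_n(\epsilon)|\le c_An+c'\log(n+2)$. The constant $c_A$ does not depend on $u,v$, and we may take $c_A=0$ if $A$ has no insertions.

By Cauchy's estimate, the coefficient of $\prod\epsilon_\alpha$ in $e^{H_n}$ is bounded by the supremum of $|e^{H_n}|$ on the polydisk. Expanding an arbitrary $u\in\D$ in monomials, we get
\[
\langle u,M^nu\rangle\le C_u(n+2)^{c_u}e^{c_An}.
\]
If $\|u\|=1$, repeated use of the Schwarz inequality gives
\[
\|Au\|^2=\langle u,Mu\rangle\le\langle u,M^2u\rangle^{1/2}\le\dots\le\langle u,M^{2^j}u\rangle^{2^{-j}}.
\]
Letting $j\to\infty$ we obtain $\|A\|^2\le e^{c_A}$.

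For faithfulness take $u=\partial\phi^1(1)$. The vectors $[t;\mu]u=\mu\cdot\partial\phi^1(t+1)$ are distinct monomials for distinct $[t;\mu]$, because the last insertion determines $t$. By Proposition \ref{pos} they are independent in $\Hs$.
\end{proof}

So $\W$ is a pre $C^*$-algebra. We write $\fW$ for its closure.

\subsection{The shift of $K$}

For $E\ge0$ define a $^*$-automorphism of $\W^+$ by
\[
\theta_E(A)=e^{-Et}A,\qquad A\in\W_t.
\]
A sum of terms of different widths can have small norm through cancellations, and $\theta_E$ changes their relative weights. The next estimate shows that the norm still cannot grow.

\begin{proposition}\label{shift}
For $A\in\W^+$, $T\in\Kc$ and $E\ge0$ we have $\|\theta_E(A)\|\le\|A+T\|$.
\end{proposition}

\begin{proof}
Let $E>0$. For $u\in\D$ and large $m$ put
\[
u_m=\frac1{\nu_m}\,u\cdot\partial^m\phi^1(x_m),\qquad x_m=\frac mE,\qquad\nu_m^2=\frac{(2m-1)!}{(2x_m)^{2m}}.
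\]
The new current creates a normalized particle with energy concentrated near $E$. We claim that
\begin{equation}\label{limit}
\lim_{m\to\infty}\langle v_m,Au_m\rangle=\langle v,\theta_E(A)u\rangle.
\end{equation}

It suffices to take monomials $u,v$ and $A=[t;\mu]$. Expand the left side by Wick's theorem; the number of terms does not depend on $m$. The terms in which the two new currents contract with each other sum to $\langle v,Au\rangle$ times
\[
\frac{(2m-1)!}{\nu_m^2\,(2x_m+t)^{2m}}=\Big(1+\frac{Et}{2m}\Big)^{-2m}\longrightarrow e^{-Et}.
\]
In every other term, each new current contracts with an old factor having some fixed number $r\ge0$ of derivatives, at distance $x_m+O(1)$. Up to a constant, such a contraction has modulus
\[
\frac{(m+r-1)!}{\nu_m\,(x_m+O(1))^{m+r}}=O\Big(\frac{2^m(m-1)!}{\sqrt{(2m-1)!}}\Big)=O(m^{-1/4})
\]
by Stirling's formula. The remaining factors do not depend on $m$. This proves \eqref{limit}.

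Taking $A=1$ gives $\|u_m\|\to\|u\|$. The same estimate gives $\langle v,u_m\rangle\to0$ for fixed $v\in\D$. Thus $u_m\to0$ weakly, and $\|Tu_m\|\to0$. It follows that
\[
|\langle v,\theta_E(A)u\rangle|=\lim_m|\langle v_m,(A+T)u_m\rangle|\le\|A+T\|\,\|v\|\,\|u\|.
\]
The case $E=0$ follows by letting $E\to0$, since $A$ involves finitely many widths.
\end{proof}

\subsection{The sliver determines the norm}

In case (M) let $\kb uv$ act on $\Hs$ by $w\mapsto\langle v,w\rangle u$. By Lemma \ref{rules} this extends our representation to $\W^+\oplus\J$. It is faithful on $\J$ by Proposition \ref{pos}. If $A+T$ acts as zero, with $A\in\W^+$ and $T\in\J$, then $\|A\|=0$ by Proposition \ref{shift}. So the whole representation is faithful.

Let $\|\cdot\|'$ be any $C^*$-norm on $\W\oplus\J$. Since $\Xi$ is a nonzero projector, $\|\Xi\|'=1$. From $\kb u\xi^*\kb u\xi=\|u\|^2\,\Xi$ we get $\big\|\kb u\xi\big\|'=\|u\|$. For every $X\in\W\oplus\J$ and $u\in\D$,
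\[
\|Xu\|=\big\|X\kb u\xi\big\|'\le\|X\|'\,\|u\|.
\]
Hence $\|X\|\le\|X\|'$. This proves part 1 of the theorem. In particular, the norm in case (M) is singled out by the product and the involution alone.

\section{$K$-theory and projectors}

\subsection{The algebra $\fW$}

By Proposition \ref{shift}, each $\theta_E$ extends to a $^*$-endomorphism of $\fW$ of norm at most one. Set $\theta_\infty=0$. For $A\in\W$ the path $E\mapsto\theta_E(A)$ is continuous on $[0,\infty]$, because $A$ is a finite sum of terms of positive width. By the uniform bound, the same holds for all $A\in\fW$. So $\fW$ is contractible, and
\[
K_0(\fW)=K_1(\fW)=0.
\]

If $e\in M_n(\fW)$ is an idempotent, then $\theta_E(e)$ is a continuous path of idempotents from $e$ to $0$. The norm of an idempotent is either zero or at least one, so $e=0$.

The $\Omega^t$ form a semigroup of self-adjoint contractions. It is weakly continuous, since the correlators are continuous in the positions. Hence $\Omega^t=e^{-tK}$ for a self-adjoint operator $K\ge0$ on $\Hs$. For a finite sum $f(k)=\sum a_je^{-t_jk}$ and $E\ge0$,
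\[
|f(E)|=|\langle\xi,\theta_E(f(K))\xi\rangle|\le\|f(K)\|\le\sup_{k\ge0}|f(k)|.
\]
Therefore
\begin{equation}\label{sup}
\|f(K)\|=\sup_{k\ge0}|f(k)|.
\end{equation}
By the Stone--Weierstrass theorem, the wedge states generate $C_0([0,\infty))$, and \eqref{sup} holds for all $f$ in this algebra. On wedge states we thus recover the norm of Rastelli and Erler. This proves part 2.

\medskip\noindent
\textbf{Remark.} The contraction preserves the closure of every subalgebra spanned by elements of definite width. So the $K$-theory also vanishes for the $C^*$-algebra generated by the Fock states alone, and for the part of $\fW$ of ghost number zero. Every invertible gauge parameter $1+A$ with $A$ in the latter is joined to $1$ by the invertible elements $1+\theta_E(A)$.

\subsection{The algebra with the sliver}

In case (M) the closure of $\J$ is $\Kc$, because $\D$ is dense in $\Hs$. Hence $\fU=\fW+\Kc$. The inequality $\|A\|\le\|A+T\|$ extends by continuity to $A\in\fW$, so $\fW\cap\Kc=0$. We obtain a split extension
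\[
0\longrightarrow\Kc\longrightarrow\fU\longrightarrow\fW\longrightarrow0.
\]
Since $\Xi$ has rank one,
\[
K_0(\fU)=\Z[\Xi],\qquad K_1(\fU)=0.
\]

We can now find all solutions in $\fU$ of the VSFT matter equation $e^2=e$. The image of $e$ in $\fW$ is an idempotent, so it vanishes. Thus $e$ is a compact idempotent and has some finite rank $N$. Choose orthonormal $u_1,\dots,u_N\in\D$ and form the sum of excited slivers
\begin{equation}\label{multi}
P_N=\sum_{i=1}^N\tilde u_i\,\Xi\,\tilde u_i^*\in\J.
\end{equation}
Both $e$ and $P_N$ preserve a common finite dimensional subspace and vanish on its orthogonal complement. By linear algebra they are conjugate by an invertible element of $1+\Kc$, which can be taken unitary if $e=e^*$. This proves part 3. The argument also shows that an idempotent of $\C1+\fU$ is either of finite rank or the complement of one of finite rank.

\subsection{Comparison with the inductive limit}

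The closure of the Moyal algebra $\mathcal S(\R^{2n})$ is the algebra of compact operators on $L^2(\R^n)$ \cite{Parodi2}. The connecting maps of \cite{Parodi1} take the tensor product with a Gaussian projector, which has rank one. So the completion of $\mathfrak S$ is the algebra of compact operators on a separable Hilbert space. For countable $\Lambda$ it is isomorphic to our ideal $\Kc$.

There is no injective $^*$-homomorphism from $\W\oplus\J$ into the compact operators. Such a map would define a $C^*$-norm for which $\Omega$ has countable spectrum. By part 1 the corresponding completion maps onto $\fU$, so $\Omega$ would have countable spectrum in $\fU$. But that spectrum is $[0,1]$ by \eqref{sup}.

\medskip\noindent
\textbf{Remark.} At finite cutoff the butterfly $P$ belongs to the Moyal algebra \cite{Parodi2}. Without cutoff it is excluded by the vacuum, if one accepts the gluing rule of \cite{GRSZ} that a pinched-off disk without insertions drops out. In our normalization this rule gives $P\Omega^tP=P$, hence $P(1-\Omega)^2P=0$. The $C^*$ condition would force $\Omega P=P$ and so $\Omega P\Omega=P$. But $\Omega P\Omega$ is a different state, the generalized butterfly whose strip is twice as wide. The theorem does not use this remark.

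\section{Application to the tachyon vacuum}

In this section we are in case (G).

\subsection{The antighost line integral}

Let $B$ be the integral of $b$ along a vertical line of the doubled strip, and let $\kappa$ be the ghost parity automorphism of $\W$. Contour deformation gives the standard relations \cite{Schnabl,Okawa}
\begin{equation}\label{B}
B^2=0,\qquad BA-\kappa(A)B=\delta A\qquad(A\in\W).
\end{equation}
Here $\delta$ is the odd derivation that applies the mode $b_{-1}$ to each insertion, normalized by $\delta c=1$. It satisfies
\[
\delta(AA')=\delta A\,A'+\kappa(A)\,\delta A',\qquad\delta^2=0,\qquad\delta\kappa=-\kappa\delta.
\]
So $\W+B\W$ is an algebra of string fields.

\begin{lemma}\label{Binj}
If $A,A'\in\W$ and the string field $A+BA'$ vanishes, then $A=A'=0$.
\end{lemma}

\begin{proof}
Let $O\in\F$ have definite parity. The Laurent coefficients of $c(y)O(-\frac12)$ at $y=-\frac12$ lie in $\F$. By analytic continuation, the correlator of $A+BA'$ with $c(y)O(-\frac12)$ vanishes for all nonreal $y$.

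On a cylinder of circumference $\beta$, correlators of $b(z)$ are periodic and decay exponentially as $\operatorname{Im}z\to\pm\infty$. Integrate $zb(z)$ around one period strip. This shows that $B$ equals, up to sign, $\beta^{-1}$ times the sum of the residues of $zb(z)$ at all insertions.

Let $A'_t$ be the component of $A'$ of width $t$. The residue at $z=y$ contributes $\pm y\,\sigma(A'_t)(O)/(t+1)$, with a sign independent of $t$. Every other contribution, including those of $A$, is periodic in $y$ with only real poles, and so is bounded on $\operatorname{Im}y=1$. The coefficient of $y$ must vanish:
\[
\sigma\Big(\sum_t\frac{A'_t}{t+1}\Big)(O)=0.
\]
Proposition \ref{inj} gives $A'=0$, and then $A=0$.
\end{proof}

We may therefore define a map on string fields by
\[
\iota(A)=\begin{pmatrix}\kappa A&\delta A\\0&A\end{pmatrix},\qquad
\iota(B)=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
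\iota(A+BA')=\begin{pmatrix}\kappa A&\delta A\\ \kappa A'&A+\delta A'\end{pmatrix}.
\]
The Leibniz rule gives $\iota(AA')=\iota(A)\iota(A')$. Also $\iota(B)^2=0$ and
\[
\iota(B)\iota(A)-\iota(\kappa A)\iota(B)=\begin{pmatrix}-\delta\kappa A&0\\0&\delta A\end{pmatrix}=\iota(\delta A).
\]
So $\iota$ respects \eqref{B} and is an algebra homomorphism from $\W+B\W$ to $M_2(\fW)$. Its first column shows that it is injective.

\subsection{Convergence of Schnabl's series}

Put $\psi_n=\Omega^{1/2}c\,\Omega^nBc\,\Omega^{1/2}$ and
\[
\Psi_N(\lambda)=\lambda\psi_N-\sum_{n=0}^N\psi'_n,\qquad\psi'_n=\frac{d\psi_n}{dn}.
\]
Schnabl's solution \cite{Schnabl,Okawa} is the limit of $\Psi_N(1)$, and $\psi_N$ is its phantom term. This term tends to zero against every Fock state, so Fock coefficients do not detect $\lambda$.

We first place each term in $M_2(\fW)$. Let $a=\Omega^{1/2}c\,\Omega^{1/4}$ and $a'=\Omega^{1/4}c\,\Omega^{1/2}$, which lie in $\W$. For $n>\frac12$,
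\begin{equation}\label{psi}
\iota(\psi_n)=\begin{pmatrix}-a&\Omega^{3/4}\\0&a\end{pmatrix}e^{-(n-1/2)K}\begin{pmatrix}0&0\\-a'&\Omega^{3/4}\end{pmatrix}.
\end{equation}
By \eqref{sup} this is norm differentiable in $n$, and we let $\iota(\psi_n')$ be its derivative. At $n=0$, the relation $Bc=1-cB$ gives
\[
\psi'_0=-aKe^{-K/4}+\Omega^{1/2}cKc\,\Omega^{1/2}B.
\]
Here $Ke^{-K/4}\in\fW$, and $cKc$ is the local insertion $c\partial c$ up to sign. This defines $\iota(\psi'_0)$, with functions of $K$ acting as scalar matrices.

\begin{proposition}
The sequence $\iota(\Psi_N(\lambda))$ converges in norm if and only if $\lambda=1$. In that case the error is $O(1/N)$.
\end{proposition}

\begin{proof}
By \eqref{psi},
\[
\iota(\Psi_N(1))=-\iota(\psi'_0)+\iota(a)\,g_N(K)\,\iota(Ba'),\qquad
g_N(k)=e^{k/2}\Big(e^{-Nk}+k\sum_{n=1}^Ne^{-nk}\Big).
\]
Let $g(k)=(k/2)/\sinh(k/2)$, which lies in $C_0([0,\infty))$. Summing the geometric series and using $0\le1-k/(e^k-1)\le k/2$, we get
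\[
0\le g_N(k)-g(k)=e^{-(N-1/2)k}\Big(1-\frac k{e^k-1}\Big)\le\frac1{e(2N-1)}.
\]
With \eqref{sup} this proves convergence for $\lambda=1$, at the stated rate.

For $\lambda\neq1$, convergence would imply that $\iota(\psi_N)$ converges. By \eqref{psi} its upper right entry is $\Omega^{N+1}$. This is not a Cauchy sequence, because $\|\Omega^t-\Omega^{2t}\|=\frac14$ for all $t>0$.
\end{proof}

This proves part 4 and completes the proof of the theorem.

\section{Conclusions}

The Fock space and the wedge states with local insertions generate a $C^*$-algebra with no cutoff. Its $K$-theory is trivial, as Parodi expected from the instability of bosonic branes. In the matter sector the sliver adds one copy of $\Z$, and all projectors are classified by their rank.

Three questions are not settled by this construction.
\begin{itemize}
\item \emph{Fock coefficients on the completion.} The dense subalgebras consist of string fields, but $\sigma$ does not extend continuously to $\fU$. No other $C^*$-norm on $\W\oplus\J$ would help. The projectors \eqref{multi} have norm one in every $C^*$-norm, while by \eqref{sliver} their coefficient $\sigma(P_N)(1)=\sum_i\langle u_i,\Omega u_i\rangle$ can be arbitrarily large, because $\Omega$ is positive and not compact. It remains to find the right intermediate algebra, analogous to the trace class, on which the BRST operator and the action are defined.
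\item \emph{Larger algebras.} We have not treated time dependent fields, the ghost sliver, or boundary condition changing operators. In particular, our classification does not cover VSFT solutions for branes of lower dimension than the reference brane.
\item \emph{The superstring.} The proof of contractibility uses only the grading by width and one free boson. This suggests that Ramond--Ramond charges should be sought in an ideal like $\Kc$, generated by states of infinite width.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Witten} E. Witten, \emph{Noncommutative geometry and string field theory}, Nucl. Phys. B268 (1986) 253.
\bibitem{Kroyter} M. Kroyter, \emph{On string fields and superstring field theories}, arXiv:0905.1170.
\bibitem{ErlerLectures} T. Erler, \emph{Four lectures on analytic solutions in open string field theory}, arXiv:1912.00521.
\bibitem{Choi} Y. Choi, \emph{Higher connection in open string field theory}, arXiv:2602.13627.
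\bibitem{DLMZ} M. Douglas, H. Liu, G. Moore and B. Zwiebach, \emph{Open string star as a continuous Moyal product}, hep-th/0202087.
\bibitem{Parodi1} A. Parodi, \emph{Toward the construction of a $C^*$-algebra in string field theory}, hep-th/0302177.
\bibitem{Bars} I. Bars, \emph{Map of Witten's $\star$ to Moyal's $\star$}, hep-th/0106157.
\bibitem{Parodi2} A. Parodi, \emph{$K$-theory in cutoff version of vacuum string field theory}, hep-th/0403283.
\bibitem{ErlerExotic} T. Erler, \emph{Exotic universal solutions in cubic superstring field theory}, arXiv:1009.1865.
\bibitem{RSZ} L. Rastelli, A. Sen and B. Zwiebach, \emph{Half-strings, projectors, and multiple D-branes in vacuum string field theory}, hep-th/0105058.
\bibitem{GT} D. Gross and W. Taylor, \emph{Split string field theory I}, hep-th/0105059.
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer, 1987.
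\bibitem{HT} A. Henriques and J. Tener, \emph{Every conformal net has an associated unitary VOA}, arXiv:2507.20735.
\bibitem{HK} H. Hata and T. Kojita, \emph{Winding number in string field theory}, arXiv:1111.2389.
\bibitem{Georgescu} V. Georgescu, \emph{On the spectral analysis of quantum field Hamiltonians}, math-ph/0604072.
\bibitem{Blackadar} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.
\bibitem{RZ} L. Rastelli and B. Zwiebach, \emph{Tachyon potentials, star products and universality}, hep-th/0006240.
\bibitem{SchnablWedge} M. Schnabl, \emph{Wedge states in string field theory}, hep-th/0201095.
\bibitem{Schnabl} M. Schnabl, \emph{Analytic solution for tachyon condensation in open string field theory}, hep-th/0511286.
\bibitem{Okawa} Y. Okawa, \emph{Comments on Schnabl's analytic solution for tachyon condensation in Witten's open string field theory}, hep-th/0603159.
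\bibitem{GRSZ} D. Gaiotto, L. Rastelli, A. Sen and B. Zwiebach, \emph{Star algebra projectors}, hep-th/0202151.
\end{thebibliography}
\end{document}
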